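# All local conservation laws and symmetries of the multidimensional compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all generalized symmetries and all local conservation laws, of every differential order, of the compressible Euler equations in $\mathbb R^n$, $n\ge2$. The flow may be barotropic or adiabatic, with a general equation of state and an arbitrary external potential. Every generalized symmetry is a point symmetry. Every conserved density is equivalent to a classical kinematic density plus an explicit vorticity invariant. This solves, in Euclidean space, a problem posed by Anco, Dar and Tufail. It also proves the conjecture of Bihlo, Poltavets and Popovych on the shallow water equations.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$. Consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u+\rho^{-1}\nabla p+\nabla\Phi=0,\qquad S_t+u\cdot\nabla S=0, \tag{1}
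$$

where $\Phi(t,x)$ is a given smooth potential. The pressure is a smooth function with $c^2=p_\rho>0$. We treat two cases.

* **Adiabatic:** $p=p(\rho,S)$, with $p_S\neq0$ on a dense set.
* **Barotropic:** $p=p(\rho)$, and $S$ is absent. In this case read $dS=0$ below, omit all $S$-components, and regard functions of $S$ as constants.

The variables $t$, $\rho>0$ and $S$ range over open intervals, $x$ over a convex open set, and $u$ over $\mathbb R^n$.

A *differential function* is a smooth function of $t,x$, the unknowns, and finitely many of their $x$-derivatives. The derivatives take all real values. The operators $D_j,\nabla,\operatorname{div},d$ are total spatial derivatives. The total time derivative $D_t$ is computed using (1), and $\mathcal D=D_t+u\cdot\nabla$.

A *(generalized) symmetry* is a tuple $\eta=(\eta_\rho,\eta_u,\eta_S)$ of differential functions solving the linearization of (1). A *conserved density* is a differential function $\mathcal T$ for which $D_t\mathcal T$ is a spatial divergence. Densities that differ by a spatial divergence are *equivalent*, and their classes are the *local conservation laws*.

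### 1.2 Previous results

The point symmetries of gas dynamics were classified by Ovsiannikov [14]. The conservation laws of order zero go back to Ibragimov [8] and to Terent'ev and Shmyglevskii [16]. The vorticity invariants go back to Ertel, Moreau and Moffatt; for general $n$ see Khesin and Chekanov [10].

Anco and Dar [1, 2] proved completeness within two restricted classes: densities of order zero, and first-order densities of a prescribed vorticity type. Anco, Dar and Tufail [3, §5] posed the classification with derivatives of arbitrary order as an open problem.

The shallow water equations with variable bottom are the case $n=2$, $p=\rho^2/2$, $\Phi=\Phi(x)$. Their point symmetries and zeroth-order conservation laws were classified in [4, 5]. It was conjectured in [4] that they have no other generalized symmetries, and hence no conservation laws beyond the known ones.

Classifications at all orders are known for three-dimensional *incompressible* flow. They are due to Gusyatnikova and Yumaguzhin [7] for the Navier–Stokes equations and, recently, to Shevyakov [15] for the Euler equations. I know of no such result for (1) in any dimension $n\ge2$.

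### 1.3 Results

**Theorem 1.** Every generalized symmetry of (1) is a point symmetry. Explicitly, the symmetries are

$$
\eta_\rho=\mathcal Y\rho+(n\kappa+\mu)\rho,\qquad \eta_u=\mathcal Yu+\theta'u-\mathcal DY,\qquad \eta_S=\mathcal YS+b(S), \tag{2}
$$

where $\mathcal Y=\theta(t)D_t+Y\cdot\nabla$ and $Y=\kappa(t)x+\Omega x+y(t)$. Here $\Omega$ is a constant skew matrix, $\mu$ and $\lambda:=\theta'-2\kappa$ are constants, and for some function $p_*(t)$,

$$
Y_{tt}+\nabla\big(\mathcal Y\Phi+2(\theta'-\kappa)\Phi\big)=0, \tag{3}
$$

$$
(n\kappa+\mu)\rho p_\rho+bp_S=\big((n-2)\kappa+2\theta'+\mu\big)p+p_*(t). \tag{4}
$$

Fix an internal energy $e(\rho,S)$ with $e_\rho=p/\rho^2$. Call the gas *exceptional* if $p=p_0+K(S)\rho^{1+2/n}$ with $p_0$ constant. In that case normalize $p_0=0$, which does not change (1), and take $e=np/(2\rho)$.

Let $\alpha=u\cdot dx$ and $\omega=d\alpha$, and let $\mathrm{vol}$ be the volume form. Put $\nu=dS$ in the adiabatic case and $\nu=1$ in the barotropic case. There are two types.

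* **Type I:** $n-\deg\nu=2m+1$. Define the vector field $W$ by $i_W\mathrm{vol}=\nu\wedge\omega^m$.
* **Type II:** $n-\deg\nu=2m$. Define the scalar $q$ by $q\rho\,\mathrm{vol}=\nu\wedge\omega^m$.

**Theorem 2.** Up to equivalence, the conserved densities of (1), of any order, are exactly the sums $\mathcal K+\mathcal C$ of the following form. The first term is

$$
\mathcal K=\rho\big(Y\cdot u-\theta(\tfrac12|u|^2+e+\Phi)-\chi\big), \tag{5}
$$

where $\theta=\theta(t)$, $\Omega$ is constant and skew, and

$$
Y=\tfrac12\theta'x+\Omega x+y(t),\qquad \chi=\tfrac14\theta''|x|^2+y'\cdot x+\chi_0(t).
$$

These data are subject to

$$
\chi_t+(\theta\Phi)_t+Y\cdot\nabla\Phi=0,\qquad \theta'=0\ \text{ unless the gas is exceptional}. \tag{6}
$$

The second term, with arbitrary smooth $F$ and $G$, is

$$
\mathcal C=\rho F(S)+G(S)\,u\cdot W\quad\text{(Type I)},\qquad\quad \mathcal C=\rho F(S,q)\quad\text{(Type II)}.
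$$

The symmetries and densities listed are of classical form. What is new is that there are no others, at any order. Two special cases follow at once.

**Corollary.**

(a) Let $n=3$ and $\Phi=0$. The local conservation laws are spanned by mass, momentum, angular momentum, Galilean momentum $\rho(tu-x)$, energy $\mathcal H=\rho(\frac12|u|^2+e)$, and the following densities:

* the helicity $u\cdot\operatorname{curl}u$, in the barotropic case;
* the Ertel densities $\rho F(S,\rho^{-1}\operatorname{curl}u\cdot\nabla S)$, in the adiabatic case;
* $2t\mathcal H-\rho\,x\cdot u$ and $t^2\mathcal H-t\rho\,x\cdot u+\frac12\rho|x|^2$, if the gas is exceptional.

In particular, a barotropic gas has exactly 12 independent local conservation laws, or 14 if $p=p_0+K\rho^{5/3}$.

(b) The conjecture of [4] holds for every bottom topography. All generalized symmetries of the shallow water equations are point symmetries. All their conservation laws are spanned by those of order zero and the densities $\rho F(q)$.

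Both theorems fail for $n=1$ [11]. Some condition on $p_S$ is also needed. If $p_S\equiv0$ and $S$ is retained as a passive tracer, then for $n=3$ there is a symmetry $(0,0,(\rho^{-1}\operatorname{curl}u\cdot\nabla)^kS)$ of every order $k$.

### 1.4 Method

As in Ivanova, Popovych and Sophocleous [9], one first bounds the order for a whole class of equations, by splitting the determining equations with respect to the highest derivatives. What remains is a classifying condition on the arbitrary functions, here (3), (4) and (6).

For (1), splitting handles sound waves but not vorticity and entropy waves. For these we use a genericity argument. If the equations for a higher-order symbol had a nonzero solution at generic flows, they would have one at isentropic potential flows. We construct a potential flow at which they have none (Lemma 6).

Testing along a specially chosen potential flow recalls Coron's return method [6]. Shevyakov [15] also classifies symmetries first, compares two characteristic families, and then uses a Hamiltonian operator. No result of [6] or [15] is needed below.

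## 2. Equations for the principal symbol

In Sections 2–4 we use the unknowns $U=(p,u,S)$ and write $v(p,S)=1/\rho$. Then $v_S=p_S/(\rho c)^2$. System (1) becomes $U_t+A^jD_jU=-(0,\nabla\Phi,0)$, where

$$
A(\xi)=A^j\xi_j=(u\cdot\xi)I+C(\xi),\qquad C(\xi)(\pi,a,s)=(\rho c^2\,\xi\cdot a,\ v\pi\xi,\ 0).
$$

For $\xi\neq0$, the matrix $A(\xi)$ has the simple eigenvalues $H_\pm=u\cdot\xi\pm c|\xi|$, with eigenvectors $V_\pm=(\pm\rho c|\xi|,\xi,0)$. Its remaining eigenvalue $u\cdot\xi$ has the eigenprojection

$$
P_0(\pi,a,s)=(0,\Pi a,s),\qquad \Pi=I-\xi\xi^T/|\xi|^2 .
$$

For a differential function $f$ of order $\le N$, with $N\ge1$, define its symbol by

$$
\sigma_f(\zeta)=\sum_{|\gamma|=N}\frac{\partial f}{\partial U_\gamma}\,\zeta^\gamma .
$$

It vanishes exactly when $f$ has order $<N$. The symbols of order $N+1$ of $D_jf$ and $\mathcal Df$ are $\zeta_j\sigma_f(\zeta)$ and $-\sigma_f(\zeta)C(\zeta)$.

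Write $\delta_\eta f$ for the variation of $f$ along $\eta$. Put $\Gamma_{ij}=D_ju_i$ and $w=v_S\nabla p$.

**Lemma 3.** Let $\eta$ be a symmetry of order $\le N$, $N\ge1$, with matrix symbol $r(\xi)$. Then $[A(\xi),r(\xi)]=0$, so that $rV_\pm=k_\pm V_\pm$ for some scalars $k_\pm$. For $(k,H)=(k_\pm,H_\pm)$,

$$
D_tk+H_{\xi_j}D_jk-k_{\xi_j}D_jH+\varepsilon\,\delta_\eta H=0, \tag{7}
$$

where $\varepsilon=1$ if $N=1$ and $\varepsilon=0$ otherwise.

If $N\ge2$ and $k_\pm=0$, then $r=P_0rP_0$ and

$$
\mathcal Dr=\mathcal Mr:=P_0\big((\Gamma^T\xi)\cdot\partial_\xi r\big)P_0-[M,r]. \tag{8}
$$

Here $M=P_0MP_0$ is given by $M(0,a,s)=(0,\Pi(\Gamma a+sw),a\cdot\nabla S)$ for $a\perp\xi$.

*Proof.* The linearized equation is $D_t\eta+\mathcal A\eta=0$, where $\mathcal A=A^jD_j+B$ and $BV=(\partial_VA^j)D_jU$. Let $R$ be the Fréchet derivative of $\eta$. Linearizing once more, and using the symmetry of second variations, gives

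$$
R_t+[\mathcal A,R]+\delta_\eta\mathcal A=0.
$$

Here $R_t$ is obtained by applying $D_t$ to the coefficients of $R$. The terms of order $N+1$ give $[A,r]=0$. If $r_1$ is the part of $R$ of order $N-1$, the terms of order $N$ give

$$
\mathcal E(r)+[A,r_1]+\varepsilon\,\delta_\eta A=0,\qquad \mathcal E(r):=D_tr+A_{\xi_j}D_jr-r_{\xi_j}D_jA+[B,r].
$$

Let $P$ be the eigenprojection of an eigenvalue $H$, and put $\tilde A=A-H$. Then $P\tilde A=\tilde AP=0$. Hence $P(\partial A)P=(\partial H)P$ for every derivation $\partial$, and

$$
P\mathcal E(r)P+\varepsilon(\delta_\eta H)P=0. \tag{9}
$$

Take $H=H_\pm$ and $\tilde r=r-k_\pm I$. Then $P\tilde r=\tilde rP=0$, so $P(\partial\tilde r)P=0$ for every $\partial$. Therefore

$$
P\mathcal E(\tilde r)P=P(\tilde A_{\xi_j}D_j\tilde r-\tilde r_{\xi_j}D_j\tilde A)P=P_{\xi_j}(\tilde A\tilde r-\tilde r\tilde A)D_jP=0.
$$

Thus $r$ may be replaced by $k_\pm I$ in (9), which gives (7).

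If $k_\pm=0$, then $r=P_0rP_0$. Since $P_0$ depends only on $\xi$, we have $D_jr=P_0(D_jr)P_0$ and $(D_jA)P_0=(\Gamma^T\xi)_jP_0$. For $N\ge2$, equation (9) with $P=P_0$ is then (8), with $M=P_0BP_0$. ∎

## 3. The order bound

**Lemma 4.** If $N\ge2$, then $k_\pm=0$.

*Proof.* We treat $k=k_+$; for $k_-$ replace $c$ by $-c$. The function $k$ is positively homogeneous of degree $N$ in $\xi$. On $|\xi|=1$, equation (7) reads

$$
\mathcal Dk+c\,\xi\cdot\nabla k-k_{\xi_j}(\xi\cdot D_ju+D_jc)=0. \tag{10}
$$

Suppose that $k$ has order $\le l$ for all $\xi$, with $l\ge1$. The symbol of order $l+1$ of (10) gives

$$
\sigma_k(\zeta)\big(c\,\xi\cdot\zeta-C(\zeta)\big)=0.
$$

The matrix in parentheses has eigenvalues $c\,\xi\cdot\zeta$ and $c(\xi\cdot\zeta\pm|\zeta|)$. Since $n\ge2$, it is invertible for a dense set of $\zeta$. Hence $\sigma_k=0$, and by descent $k$ has order zero.

Now (10) is affine in the first derivatives. Evaluate its linear part on $D_jU=\zeta_j(0,a,0)$ with $a\perp\zeta$. This gives

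$$
c(\xi\cdot\zeta)(k_u\cdot a)=(\zeta\cdot k_\xi)(a\cdot\xi).
$$

Taking $a=\xi$ shows that $k$ is constant on the unit sphere, so $k=k_0(t,x,U)|\xi|^N$. The same identity now says that $c\,\partial_uk_0\cdot a=Nk_0\,a\cdot\xi$ for all unit $\xi$ with $\xi\cdot\zeta\ne0$. The left side does not depend on $\xi$, so $k_0=0$. ∎

The next lemma says that the strain and the pressure gradient along one particle path can be prescribed freely, even in potential flow. In the barotropic case omit $w$, and later $s$ and $\beta$.

**Lemma 5.** Fix $(t,x,U)$, with $v_S\neq0$ in the adiabatic case. Let $\Gamma_k$ be arbitrary symmetric matrices and $w_k$ arbitrary vectors, $k\ge0$. There is an infinite jet over $(t,x,U)$ at which, for all $k$,

$$
\mathcal D^k\Gamma=\Gamma_k,\qquad \mathcal D^kw=w_k,\qquad \mathcal D^k\nabla S=0.
$$

*Proof.* Use formal Taylor series with $S$ constant and $u=\nabla f$. By the entropy and vorticity equations, $\mathcal D^k\nabla S$ and $\mathcal D^k\omega$ are linear combinations of $\nabla S$, $\omega$ and their spatial derivatives. They therefore vanish at such jets. In particular, $\mathcal D^k\Gamma$ is symmetric.

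Modulo terms of order $\le k$, and up to a nonzero scalar factor in each entry, the pair $(\mathcal D^k\Gamma,\mathcal D^kw)$ equals

$$
(\operatorname{Hess}\Delta^jf,\ \nabla\Delta^jp)\quad\text{if }k=2j,\qquad
(\operatorname{Hess}\Delta^jp,\ \nabla\Delta^{j+1}f)\quad\text{if }k=2j+1.
$$

In each case one entry involves only the derivatives of $u$ of order $k+1$, and the other only those of $p$. The Laplacian maps homogeneous polynomials of degree $l+2$ onto those of degree $l$. The derivatives of order $k+1$ can therefore be chosen successively to give the prescribed values. ∎

**Lemma 6.** Let $\mathfrak P$ be the finite-dimensional space of homogeneous polynomial matrices $r(\xi)$ of degree $N$ satisfying $r=P_0rP_0$. Every $\mathfrak P$-valued differential function that satisfies (8) is zero.

*Proof.* **Step 1: reduction to a single jet.** The operator $\mathcal M$ maps $\mathfrak P$ into the fixed finite-dimensional space of matrices of the form $|\xi|^{-4}\times$ (homogeneous polynomial of degree $N+4$). Choose a complement to $\mathfrak P$ in that space. Write $\mathcal M=\mathcal M_0+Q$, where $\mathcal M_0$ takes values in $\mathfrak P$ and $Q$ in the complement.

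Equation (8) says that $\mathcal Dr=\mathcal M_0r$ and $Qr=0$. Consequently $Q_jr=0$ for all $j$, where

$$
Q_0=Q,\qquad Q_{j+1}=\mathcal DQ_j+Q_j\mathcal M_0.
$$

Fix $(t,x,U)$ as in Lemma 5. Such points are dense. The entries of the $Q_j$ are polynomials in the derivatives of $U$ of positive order.

Suppose that $\bigcap_j\ker Q_j=0$ at one jet over this point. Then some minor of size $\dim\mathfrak P$ of the stacked matrix $(Q_j)_j$ is a nonzero polynomial. So $r$ vanishes on a dense set of jets over the point, and hence on all of them. It remains to find one such jet.

**Step 2: choice of the jet.** We work with formal power series in $\tau$. Choose a symmetric matrix $g(\tau)$ and a vector $\beta(\tau)$, with $g(0)=I$ and $\beta(0)=0$, whose entries $g_{ij}$ ($i\le j$) and $\beta_i$ are algebraically independent over $\mathbb R$. For example, add to the initial entries the series $\exp(c_l\tau)-1$, with the $c_l$ linearly independent over $\mathbb Q$.

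Solve $E'=\frac12E^{-T}(g^{-1})'$ with $E(0)=I$. Then $g=E^{-1}E^{-T}$, and $\Gamma(\tau):=E'E^{-1}$ is symmetric. Put $w(\tau)=E^{-T}\beta'$. By Lemma 5 there is a jet at which the homomorphism $f\mapsto\sum_k\tau^k\mathcal D^kf/k!$ sends $\Gamma,w,\nabla S$ to $\Gamma(\tau),w(\tau),0$.

Let $r_0\in\bigcap_j\ker Q_j$ at this jet. Solve $r'=\mathcal M_0(\tau)r$ with $r(0)=r_0$ in $\mathfrak P[[\tau]]$. The $j$-th derivative of $Q(\tau)r(\tau)$ at $0$ is $Q_jr_0=0$. Hence $r'=\mathcal M(\tau)r$. We must show that $r_0=0$.

**Step 3: integration.** For $\zeta\neq0$ put $\xi(\tau)=E^{-T}\zeta$, so that $\xi'=-\Gamma^T\xi$. Along this curve consider the amplitude equation

$$
V=P_0V,\qquad P_0V'+MV=0. \tag{11}
$$

If $V$ solves (11), so does $r(\tau,\xi(\tau))V$, because

$$
P_0(rV)'=-[M,r]V-rMV=-MrV.
$$

For $V=(0,a,s)$ with $a\perp\xi$, equation (11) says that $s'=0$ and that $a'+\Gamma a+sw$ is parallel to $\xi$. Since $\Gamma$ is symmetric, the second condition says that $(E^Ta+s\beta)'$ is parallel to $\zeta$. The solutions are therefore

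$$
V=\big(0,\ \Pi E^{-T}(a_0-s_0\beta),\ s_0\big),\qquad a_0\in\mathbb R^n,\ s_0\in\mathbb R.
$$

Fix $a_0$ and $s_0$. Write $r_0(\zeta)(0,a_0,s_0)=(0,a_1(\zeta),s_1(\zeta))$, and put $z(\zeta)=a_1(\zeta)-s_1(\zeta)\beta$. Since $rP_0=r$, we obtain

$$
r(\tau,E^{-T}\zeta)\big(0,E^{-T}(a_0-s_0\beta),s_0\big)=\big(0,\Pi E^{-T}z(\zeta),s_1(\zeta)\big). \tag{12}
$$

**Step 4: polynomiality.** The left side of (12) is polynomial in $\zeta$. On the right,

$$
E^T\Pi E^{-T}z=z-\zeta\,\frac{\zeta^Tgz}{\zeta^Tg\zeta}.
$$

The coordinates $\zeta_1,\zeta_2$ are coprime. It follows that

$$
\zeta^Tg\zeta\quad\text{divides}\quad \zeta^Tg\big(a_1(\zeta)-s_1(\zeta)\beta\big) \tag{13}
$$

in the polynomial ring $\mathbb R((\tau))[\zeta]$.

Multiplication by a nonzero quadratic form maps forms of degree $N-1$ injectively to forms of degree $N+1$. So, for $g\ne0$, condition (13) is equivalent to the vanishing of the maximal minors of the corresponding augmented matrix. These minors are real polynomials in the entries of $g$ and $\beta$. By algebraic independence they vanish identically. Thus (13) holds for *every* real symmetric $g\neq0$ and *every* $\beta\in\mathbb R^n$.

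Take $g=\ell\ell^T$ with $\ell\neq0$. Then $\ell\cdot\zeta$ divides $\ell\cdot(a_1-s_1\beta)$. As $\ell$ is arbitrary, $a_1(\zeta)-s_1(\zeta)\beta$ is parallel to $\zeta$ for every $\beta$. Since $n\ge2$, this forces $s_1=0$ and $a_1\parallel\zeta$. But $a_1\perp\zeta$, because $r_0=P_0r_0$. Hence $a_1=0$.

Since $a_0,s_0$ were arbitrary and $r_0=r_0P_0$, we conclude that $r_0=0$. ∎

By Lemmas 3, 4 and 6, a symmetry of order $\le N$ with $N\ge2$ has order $\le N-1$. **Every symmetry therefore has order at most one.**

## 4. Proof of Theorem 1

Apply Lemma 3 with $N=1$, so that $r(\xi)$ is linear in $\xi$. The first component of $rV_\pm=k_\pm V_\pm$ gives

$$
k_\pm=X\cdot\xi\pm k_2(\xi)/|\xi|,
$$

with $k_2$ a quadratic form. Subtracting the velocity components for the two signs shows that $|\xi|^2$ divides $k_2(\xi)\xi$. Hence $k_+=X\cdot\xi-\theta c|\xi|$, where $X$ and $\theta$ are differential functions of order $\le1$.

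Insert this into (7), and separate the odd and even parts on $|\xi|=1$. The result is

$$
\eta_u=-\mathcal DX+X\cdot\nabla u+c^2\nabla\theta, \tag{14}
$$

$$
D_iX_j+D_jX_i+\theta(D_iu_j+D_ju_i)=2\kappa\,\delta_{ij}, \tag{15}
$$

for some scalar $\kappa$.

We use the following fact, valid for $n\ge2$: if $\zeta\ne0$ and $\zeta z^T+z\zeta^T$ is a scalar matrix, then $z=0$.

Applied to the second-order symbol of (15), this fact shows that $X$ has order zero. By (14), $\nabla\theta$ then has order $\le1$, so $\theta$ has order zero.

Applied to the first-order symbol of (15), it gives $X_p=X_S=0$ and $\partial X_i/\partial u_j=-\theta\delta_{ij}$. Since $n\ge2$, it follows that $\theta=\theta(t,x)$ and $X=Y(t,x)-\theta u$.

The rest of (15) is affine in $u$. It gives $\nabla\theta=0$ and

$$
\partial_iY_j+\partial_jY_i=2\kappa(t,x)\,\delta_{ij}.
$$

Put $\mathcal Y=\theta D_t+Y\cdot\nabla$, and define the derivation $\hat f=\delta_\eta f-\mathcal Yf$. Equation (14) becomes $\hat u=\theta'u-\mathcal DY$. Computing commutators gives

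$$
\widehat{D_if}=D_i\hat f+(\partial_iY_j)D_jf,\qquad \widehat{\mathcal Df}=\mathcal D\hat f+\theta'\mathcal Df.
$$

Set $b=\hat S$ and $\mu=\hat\rho/\rho-n\kappa$. Both have order $\le1$. By these rules, the linearized entropy and continuity equations become $\mathcal Db=0$ and $\mathcal D\mu=0$. The linearized momentum equation becomes

$$
\begin{aligned}
&\theta''u-Y_{tt}-2u\cdot\nabla Y_t-u_ju_k\partial_j\partial_kY-\nabla(\mathcal Y\Phi)-2(\theta'-\kappa)\nabla\Phi\\
&\qquad+\rho^{-1}\Big(\nabla\hat p-\big((n-2)\kappa+2\theta'+\mu\big)\nabla p\Big)=0 .
\end{aligned} \tag{16}
$$

By (16), $\nabla\hat p$ has order $\le1$, so $\hat p$ has order zero. Then each $L_i:=\mu D_ip$ is affine in the first derivatives. The polynomial identity $L_1D_2p=L_2D_1p$ shows that $D_1p$ divides $L_1$, so $\mu$ has order zero. Moreover,

$$
\hat p=(n\kappa+\mu)\rho p_\rho+bp_S. \tag{17}
$$

Since $p_S\neq0$ on a dense set, $b$ also has order zero.

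A function of order zero annihilated by $\mathcal D$ depends only on $S$. To see this, split with respect to $\operatorname{div}u$ and $\nabla p$, and then with respect to $u$. Thus $\mu=\mu(S)$ and $b=b(S)$.

The coefficients of the first derivatives in (16) give

$$
\partial_u\hat p=0,\qquad \partial_S\hat p=0,\qquad \partial_p\hat p=(n-2)\kappa+2\theta'+\mu.
$$

Hence $\mu$ is constant, and $\hat p=((n-2)\kappa+2\theta'+\mu)p+p_*(t,x)$.

The terms of (16) quadratic in $u$ give $Y=\kappa(t)x+\Omega(t)x+y(t)$ with $\Omega$ skew. The terms linear in $u$ give $\Omega'=0$ and $\theta''=2\kappa'$. Splitting the remainder with respect to $\rho$ gives $\nabla p_*=0$ and (3). Finally, (17) is (4).

Conversely, (2)–(4) imply $\mathcal Db=\mathcal D\mu=0$ and (16), which together are the linearized system. ∎

This proof is local. Theorem 1 therefore also holds, locally, for symmetries defined only near a given jet.

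## 5. From conservation laws to symmetries

Return to the unknowns $(\rho,u,S)$. Put $T=e_S$ and $h=e+p/\rho$; in the barotropic case $T=0$. Let $\mathfrak L=D_t+L_u$, where $L$ denotes the Lie derivative. System (1) reads

$$
\mathfrak L(\rho\,\mathrm{vol})=0,\qquad \mathfrak LS=0,\qquad \mathfrak L\alpha=T\,dS+d(\tfrac12|u|^2-h-\Phi).
$$

Hence $\mathfrak L\omega=dT\wedge dS$ and $\mathfrak L(\nu\wedge\omega^m)=0$.

**The listed densities are conserved.** In Type II we have $\mathcal Dq=0$. In Type I we have $\operatorname{div}W=0$ and $\mathfrak L(W/\rho)=0$, and

$$
\mathfrak L\big(G(S)\,\alpha\wedge\nu\wedge\omega^m\big)=d\big((\tfrac12|u|^2-h-\Phi)\,G(S)\,\nu\wedge\omega^m\big).
$$

So $\mathcal C$ is conserved in both types. For $\mathcal K$ as in Theorem 2, direct computation gives

$$
D_t\mathcal K+\operatorname{div}\big(\mathcal Ku+p(Y-\theta u)\big)=\tfrac12\theta'(np-2\rho e)-\rho\big(\chi_t+(\theta\Phi)_t+Y\cdot\nabla\Phi\big).
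$$

The right side vanishes by (6).

**The Hamiltonian map.** For any density $\mathcal T$, write its variational derivatives with respect to $(\rho,u,S)$ as $(\varphi,\rho\Lambda,\rho\psi)$. Define $\eta=J\mathcal T$ by

$$
\eta_\rho=\operatorname{div}(\rho\Lambda),\qquad \eta_u^\flat=i_\Lambda\omega+d\varphi-\psi\,dS,\qquad \eta_S=\Lambda\cdot\nabla S, \tag{18}
$$

where $\flat$ turns a vector into a 1-form. Up to sign, this is the Hamiltonian operator of Morrison and Greene [12]. Integration by parts shows that it is skew-adjoint as an operator on $(\varphi,\rho\Lambda,\rho\psi)$.

Put $\eta_p=p_\rho\eta_\rho+p_S\eta_S$ and $\eta_T=T_\rho\eta_\rho+T_S\eta_S$. The linearized system is

$$
\begin{gathered}
\mathfrak L(\eta_\rho\mathrm{vol})+L_{\eta_u}(\rho\,\mathrm{vol})=0,\qquad \mathcal D\eta_S+\eta_u\cdot\nabla S=0,\\
\mathfrak L\eta_u^\flat+i_{\eta_u}\omega+d(\eta_p/\rho)+\eta_S\,dT-\eta_T\,dS=0 .
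\end{gathered} \tag{19}
$$

The variational derivative of a conserved density of an evolution system solves the adjoint linearized system [13, Ch. 5]. Using $T_\rho=p_S/\rho^2$ and the notation (18), the adjoint of (19) is

$$
\mathfrak L\Lambda=-\eta_u,\qquad \mathcal D\varphi=-\eta_p/\rho,\qquad \mathcal D\psi=\Lambda\cdot\nabla T-\eta_T. \tag{20}
$$

Applying $\mathfrak L$ to (18), and using (20) and $\mathfrak L\omega=dT\wedge dS$, gives (19). So $J\mathcal T$ is a symmetry whenever $\mathcal T$ is conserved.

Now let $\mathcal T$ be conserved. By Theorem 1, $J\mathcal T$ has the form (2). With the resulting $\theta$ and $Y$, define $\mathcal K$ by (5), taking $\chi=\frac12\kappa'|x|^2+y'\cdot x+\chi_0(t)$. We do not yet know that this $\mathcal K$ is conserved. Its variational derivatives correspond to

$$
\Lambda=Y-\theta u,\qquad \varphi=Y\cdot u-\theta(\tfrac12|u|^2+h+\Phi)-\chi,\qquad \psi=-\theta T.
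$$

Substitution into (18) gives

$$
J\mathcal K=(\mathcal Y\rho+n\kappa\rho,\ \ \mathcal Yu+2\kappa u-\mathcal DY,\ \ \mathcal YS).
$$

Consequently the variational derivatives $(\varphi,\rho Z,\rho\psi)$ of $\mathcal T-\mathcal K$ satisfy

$$
\operatorname{div}(\rho Z)=\mu\rho,\qquad Z\cdot\nabla S=b(S),\qquad i_Z\omega+d\varphi-\psi\,dS=\lambda\alpha . \tag{21}
$$

In the barotropic case $b=\psi=0$.

## 6. Solving the residual system

**Lemma 7.** Suppose that differential functions $\varphi,Z,\psi$ satisfy (21), with $\lambda$ and $\mu$ constant. Then $\lambda=\mu=0$ and $b=0$. Moreover:

* in Type I, $\varphi=f(t,S)$ and $\rho Z=f_1(t,S)W$, with $f,f_1$ smooth;
* in Type II, $\varphi=f(t,S,q)$, with $f$ smooth and $f_q(t,S,0)=0$, and $Z=0$ if $f=0$.

*Proof for Type I.* Let $\mathcal O=\{W\neq0\}$, a dense open set of jets. On it, $\omega$ restricted to $\ker dS$ has rank $2m$, with kernel spanned by $W$. The pairs $(\nu,\omega)$ with $W\ne0$ form a single $GL^+(n)$-orbit. Hence the fibres of $\mathcal O$ over $(t,x,\rho,u,S)$ are connected.

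In the adiabatic case define $\varpi$ by $\varpi\,\mathrm{vol}=\omega^{m+1}/(m+1)$. In the barotropic case put $\varpi=0$.

*Claim.* Suppose that a differential function $f$ on $\mathcal O$ satisfies

$$
W\cdot\nabla f=\lambda_1W\cdot u+b_1(S)\varpi+\mu_1\rho,
$$

with $\lambda_1,\mu_1$ constant. Then each term on the right is zero, and $f=f(t,S)$.

If $f$ has order $\le N$ with $N\ge1$, then $(W\cdot\zeta)\sigma_f(\zeta)=0$. Hence $f$ has order zero. The equation is now a polynomial identity in the first derivatives, so it holds for all their values.

The quantities $W$ and $\varpi$ depend only on $\omega$ and $\nabla S$, and $W\cdot\nabla S=0$. Varying $\nabla\rho$ and the symmetric part of $\nabla u$ gives $f_\rho=0$ and $f_u=0$. Setting all first derivatives to zero gives $\mu_1=0$. In the adiabatic case, setting $\nabla S=0$ gives $b_1=0$.

What remains is $W\cdot(\partial_xf-\lambda_1u)=0$. The values of $W$ span $\mathbb R^n$, and $f$ does not depend on $u$. So $\lambda_1=0$ and $\partial_xf=0$, which proves the claim.

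Wedge the last equation of (21) with $\nu\wedge\omega^m$, and use $i_Z(\nu\wedge\omega^{m+1})=0$. This gives

$$
W\cdot\nabla\varphi=\lambda W\cdot u+b\varpi .
$$

By the claim, $\lambda=0$, $b=0$ and $\varphi=f(t,S)$.

Now $Z\in\ker dS$, and $i_Z\omega$ vanishes on $\ker dS$. Hence $\rho Z=f_1W$ on $\mathcal O$ for some differential function $f_1$. The first equation of (21) becomes $W\cdot\nabla f_1=\mu\rho$. By the claim, $\mu=0$ and $f_1=f_1(t,S)$. The identity $\rho Z=f_1W$ extends to all jets by continuity.

*Proof for Type II.* On the dense open set $\mathcal O=\{q\ne0\}$, the form $\omega$ is nondegenerate on $\ker dS$. For a covector $\zeta$, let $\Theta\zeta\in\ker dS$ be the unique vector with $i_{\Theta\zeta}\omega+\zeta\equiv0$ modulo $dS$. The matrix $\Theta$ is skew, nonzero, and depends only on $\omega$ and $\nabla S$. By (21),

$$
Z=\Theta\nabla\varphi+Z_0,\qquad Z_0\text{ of order}\le1.
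$$

Equations (21) also give

$$
L_Z(\rho\,\mathrm{vol})=\mu\rho\,\mathrm{vol},\qquad L_Z\,dS=b'\,dS,\qquad L_Z\omega=\lambda\omega+d\psi\wedge dS.
$$

Therefore

$$
Z\cdot\nabla q=(m\lambda+b'-\mu)\,q. \tag{22}
$$

On $\mathcal O$ we have $\sigma_q\ne0$, because $q$ is homogeneous of positive degree in the first derivatives. The vectors $\zeta\,(\sigma_q(\zeta)V)$ therefore span $\mathbb R^n$. It follows that over each first-order jet in $\mathcal O$, the gradient $\nabla q$ takes all values as the second derivatives vary.

If $\varphi$ has order $\le N$ with $N\ge2$, the symbol of order $N+1$ of (22) gives $(\nabla q\cdot\Theta\zeta)\,\sigma_\varphi(\zeta)=0$. Thus $\varphi$ has order $\le1$.

Next take the part of (22) quadratic in the second derivatives. Evaluate it on $D_iD_jU=\zeta_i\zeta_jV+\zeta'_i\zeta'_jV'$ to obtain

$$
(\zeta\cdot\Theta\zeta')\Big[(\sigma_q(\zeta)V)(\sigma_\varphi(\zeta')V')-(\sigma_q(\zeta')V')(\sigma_\varphi(\zeta)V)\Big]=0 .
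$$

The first factor is a nonzero polynomial, so the bracket vanishes. That is, the differentials of $\varphi$ and $q$ with respect to the first derivatives are proportional.

For fixed $(t,x,\rho,u,S)$, each nonzero level set of $q$ is connected. Indeed, it is an $SL(n)$-orbit of pairs $(\nu,\omega)$ times a vector space. Hence $\varphi=f(t,x,\rho,u,S,q)$ on $\mathcal O$.

Evaluate $\varphi$ on the jets with $\nabla\rho=0$, $\nabla u$ skew, $dS=dx_n$ (if $S$ is present), and

$$
\omega=\frac{\rho q}{m!}\,dx_1\wedge dx_2+\sum_{i=2}^m dx_{2i-1}\wedge dx_{2i}. \tag{23}
$$

This shows that $f$ is smooth, including at $q=0$. By continuity, $\varphi=f$ at all jets.

The field $\tilde Z=Z-f_q\Theta\nabla q$ has order $\le1$. Since $\Theta$ is skew, $\tilde Z$ also satisfies (22). As $\nabla q$ is arbitrary, we obtain $\tilde Z=0$ and $\mu=m\lambda+b'$. Thus $Z=f_q\Theta\nabla q$, and in particular $b=Z\cdot\nabla S=0$.

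The last equation of (21) now says that

$$
\partial_xf+f_\rho\nabla\rho+f_{u_i}\nabla u_i-\lambda u\in\mathbb R\,\nabla S.
$$

Varying $\nabla\rho$ and the symmetric part of $\nabla u$ gives $f_\rho=0$ and $f_u=0$. For given $q$, the direction of $\nabla S$ is arbitrary, so $\partial_xf=\lambda u$. Hence $\lambda=0$, $\partial_xf=0$ and $\mu=0$.

Finally, on the jets (23) take $D_2^2u_1=-1$ and all other second derivatives zero. The first component of $Z$ is then $\pm(m!/\rho)^2f_q/q$. It stays bounded as $q\to0$, so $f_q(t,S,0)=0$. ∎

## 7. Proof of Theorem 2

Section 5 shows that the listed densities are conserved. Conversely, let $\mathcal T$ be conserved, and construct $\mathcal K$ as in Section 5. By Lemma 7, $\theta'=2\kappa$, $\mu=0$ and $b=0$. Condition (4) becomes

$$
\kappa(t)\big(n\rho p_\rho-(n+2)p\big)=p_*(t).
$$

If $\kappa\not\equiv0$, then $n\rho p_\rho-(n+2)p$ is constant, which means that the gas is exceptional.

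Condition (3) says that $\chi_t+(\theta\Phi)_t+Y\cdot\nabla\Phi$ depends only on $t$. Choose $\chi_0$ so that it vanishes. Then (6) holds, and $\mathcal K$ is conserved.

Thus $\mathcal T-\mathcal K$ is conserved and $J(\mathcal T-\mathcal K)=0$. By (20), $\mathfrak LZ=0$ and $\mathcal D\varphi=0$. Since $\mathfrak L$ annihilates $S$, $q$ and $W/\rho$, the functions $f$ and $f_1$ of Lemma 7 do not depend on $t$.

*Type I.* Take $F=f$ and $G=f_1/(m+1)$. Integration by parts gives $\delta\mathcal C/\delta\rho=f$ and $\delta\mathcal C/\delta u=f_1W$.

*Type II.* Since $f_q(S,0)=0$, we can write $f=f(S,0)+q^2f_2(S,q)$ with $f_2$ smooth. Put

$$
F=f(S,0)-q\int_0^qf_2(S,q')\,dq'.
$$

Then $\delta\mathcal C/\delta\rho=F-qF_q=f$.

A variation of the form (18), with arbitrary compactly supported $\varphi,\Lambda,\psi$, changes $\rho\,\mathrm{vol}$, $S$ and $\nu\wedge\omega^m$ by their Lie derivatives along $\Lambda$. It therefore leaves $\int\mathcal C$ unchanged. By skew-adjointness, $J\mathcal C=0$. Lemma 7, applied to $\mathcal T-\mathcal K-\mathcal C$, now shows that its variational derivative with respect to $u$ vanishes.

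In both types, $\mathcal T-\mathcal K-\mathcal C$ is a conserved density with $\varphi=0$ and $\Lambda=0$. The first equation of (20) gives $\psi\,dS=0$, so $\psi=0$. On a convex domain, a density whose variational derivatives all vanish is a total divergence [13, Thm 4.7]. Hence $\mathcal T$ is equivalent to $\mathcal K+\mathcal C$. ∎
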